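# Reconstructing large phylogenies under unknown rate variation without clustering sites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mossel and Roch proved that a large phylogeny with bounded edge lengths is identifiable, and can be reconstructed from polynomially many sites, when the sites evolve at random rates with an unknown distribution. Their proof clusters the sites by rate. We give a short, self-contained proof with no clustering. The fractional moments of one observable statistic approximate the Laplace transform of the rate distribution, up to scale. Inverting this curve gives all short distances in the tree.

## 1. The result

### The model

Let $T$ be a tree with leaves $1,\dots,n$, internal vertices of degree 3, edge lengths $\mu_e$, and path metric $d$. Fix $r\ge2$ and a random rate $\Lambda\ge0$ with $\mathbb E\Lambda=1$. Put $\Phi(s)=\mathbb E e^{-s\Lambda}$.

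To generate a *site*, draw $\Lambda$ and give an arbitrary root a uniform state in $\mathbb Z_r$. Moving away from the root, add an independent increment along each edge $e$. With probability $e^{-\Lambda\mu_e}$ the increment is set to $0$; otherwise it is drawn uniformly from $\mathbb Z_r$. Only the leaf states $\sigma_1,\dots,\sigma_n$ are observed, and different sites are independent. This is the $r$-state generalized Poisson model of [1].

**Theorem.** *Fix $0<f\le g$ and $0<\kappa<1$. There are $n_0$ and $\gamma$, depending only on $f,g,\kappa$, such that the following holds for models with $n\ge n_0$ leaves that satisfy*
$$f\le\mu_e\le g\ \text{ for all } e,\qquad \mathbb E[\Lambda e^{-g\Lambda}]\ge\kappa. \tag{1}$$

*(a) Two such models with different topologies have different leaf distributions. Their rate distributions may differ.*

*(b) For every $0<\delta<1$, the topology can be recovered from $k\ge n^\gamma\log(2/\delta)$ sites with probability at least $1-\delta$. The algorithm runs in time polynomial in $n$ and $k$, and is not given the law of $\Lambda$.*

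This contains Theorems 1 and 2 of Mossel and Roch [1]. In place of the second condition in (1), they assume $\Phi(M)\le e^{-6g}$ for a fixed $M$. Convexity of $\Phi$ and Jensen's inequality then give
$$\mathbb E[\Lambda e^{-g\Lambda}]=-\Phi'(g)\ge\frac{\Phi(g)-\Phi(M)}{M}\ge\frac{e^{-g}-e^{-6g}}{M},$$
so their assumption implies (1). Both of their theorems concern large trees. Section 6 shows that this restriction cannot be dropped.

### Previous work

For $r=2$, Steel, Székely and Hendy [2] showed that different trees can have the same leaf distribution when the rate distribution is unknown. For $r=4$, Lake's linear invariants identify the topology of a mixture on one tree, but no such linear test exists for $r=2$; see Štefankovič and Vigoda [3]. Other positive results concern Gamma-distributed rates [4], finite mixtures with generic parameters [5, 6], or finite mixtures of very different trees [7]. The site-clustering argument of [1] is the only proof I know of the Mossel–Roch theorem in its full generality.

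### What is new

The proof in [1] finds many close leaf pairs with edge-disjoint paths. It uses their average agreement $U$ to estimate the rate of each site. It then bins the sites, bounds the rates within the bins, finds a well-populated bin, and estimates distances from that bin. This takes fifteen propositions and a reconstruction theorem from [8].

We instead choose the pairs to have nearly the same length $p$, which needs only the pigeonhole principle. Then $U\approx e^{-p\Lambda}$, and so, with $U_+=\max(U,0)$,
$$\mathbb E[U_+^{\,t}]\approx\Phi(pt)\qquad\text{for real }t>0.$$
The left side is observable. So is $\Phi(d(a,b))$ for each pair of leaves. Comparing the two gives $d(a,b)/p$, and the unknown factor $p$ does not affect the topology.

Lemma 2 and rule (9) below make this precise. They replace the clustering analysis (Propositions 4, 5 and 7–14 in the arXiv version of [1]). No site is selected according to its own states, so there is also no selection bias to control. In addition, every rate distribution of mean one satisfies the rate condition in (1) for some $\kappa$. Thus any proportion of invariant sites below one is covered, an extension left to the reader in [1].

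The other ingredients are known ideas, and we prove them here. The statistic $U$ comes from Steel and Székely [9] and from [1]. The counting and greedy thinning in Lemma 1 are adapted from [1]. Approximating a function of a mean by its expected value at a sample average goes back to Bernstein polynomials. Lemma 3 is a simple case of reconstruction from short distances [8, 10, 11]. Beyond elementary facts, the only result we quote is Hoeffding's inequality.

**Conventions.** Constants, including those in $O(\cdot)$, depend only on $f,g,\kappa$. We always take $n$ larger than a suitable constant. Ties are broken in a fixed order.

## 2. Two elementary facts

For distinct leaves $a,b$, define
$$X_{ab}=\frac{r\,\mathbf 1\{\sigma_a=\sigma_b\}-1}{r-1}\in[-1,1].$$
The difference $\sigma_a-\sigma_b$ is a signed sum of the increments on the path from $a$ to $b$. It is zero if none of these increments is drawn uniformly, and it is uniform otherwise. Hence
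$$\mathbb E[X_{ab}\mid\Lambda]=e^{-\Lambda d(a,b)},\qquad q(a,b):=\mathbb E X_{ab}=\Phi(d(a,b)). \tag{2}$$
Given $\Lambda$, variables $X_{ab}$ belonging to edge-disjoint paths are independent, because they involve disjoint sets of increments.

Next, since $\mathbb E\Lambda=1$, weighting by $\Lambda$ defines a probability measure. Jensen's inequality for that measure gives, for all $s\ge0$,
$$-\Phi'(s)=\mathbb E[\Lambda e^{-s\Lambda}]\ge\mathbb E\big[\Lambda\,(e^{-g\Lambda})^{1+s/g}\big]\ge\kappa^{1+s/g}. \tag{3}$$

## 3. Disjoint paths of nearly equal length

Put $\beta=3\kappa^{-7}n^{-1/2}$ and $\Delta=2^{5g/f}$. We may assume $\beta<f$. The *length* of a leaf pair $P=\{a,b\}$ is $d(P)=d(a,b)$.

**Lemma 1.** *Suppose we are given $\hat q(P)\in[-1,1]$ with $|\hat q(P)-q(P)|\le n^{-1/2}$ for every leaf pair $P$. In polynomial time we can find $m\ge\sqrt n/(18\Delta^2)$ pairs whose paths are edge-disjoint and whose lengths lie in $[p,p+\beta]$, for some unknown $p\in[2f,5g]$.*

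*Proof.* If at least one of two pairs $P,Q$ has length at most $5g$, then
$$\hat q(P)\ge\hat q(Q)-n^{-1/2}\quad\Longrightarrow\quad d(P)\le d(Q)+\beta. \tag{4}$$
Indeed, suppose $d(P)>d(Q)+\beta$. Then $d(Q)\le5g$. By (3), $-\Phi'\ge\kappa^7$ on $[0,6g]$, so $q(Q)-q(P)>3n^{-1/2}$. This contradicts the premise of (4).

*Short pairs.* Call a leaf isolated if no other leaf is within four edges of it. An isolated leaf has three internal vertices within two edges of it, and these triples are disjoint for different isolated leaves. There are $n-2$ internal vertices, so fewer than $n/3$ leaves are isolated. Hence at least $\lceil n/3\rceil$ pairs have length at most $4g$.

Let $H$ be the graph on the leaves whose edges are the $\lceil n/3\rceil$ pairs with the largest $\hat q$. For each $P\in H$, some pair $Q$ of length at most $4g$ has $\hat q(P)\ge\hat q(Q)$. Thus $d(P)\le5g$ by (4). The path of $P$ therefore has at most $5g/f$ edges, so $H$ has maximum degree at most $\Delta$.

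*Disjoint paths.* Repeatedly choose a remaining edge $ab$ of $H$, and discard all edges with an endpoint adjacent in $H$ to $a$ or $b$. Each step discards at most $2\Delta^2$ edges, so at least $n/(6\Delta^2)$ are chosen. Two chosen pairs $ab$ and $a'b'$ are disjoint, and no edge of $H$ joins them.

Suppose their paths share an edge of $T$. Name the leaves so that $a,a'$ are on the same side of that edge. Then
$$d(a,b)+d(a',b')\ge d(a,a')+d(b,b')+2f.$$
But $aa'$ and $bb'$ are not in $H$, so (4) gives $d(a,b)\le d(a,a')+\beta$ and $d(a',b')\le d(b,b')+\beta$. This contradicts $\beta<f$.

*Equal lengths.* Split $[-1,1]$ into at most $3\sqrt n$ intervals of length at most $n^{-1/2}$. Keep the chosen pairs whose $\hat q$-values lie in the most popular interval. By (4), their lengths differ by at most $\beta$. Let $p$ be the smallest of these lengths. ∎

## 4. Distances from fractional moments

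Fix pairs as in Lemma 1, and let $X_1,\dots,X_m$ be their variables $X_{ab}$. Define
$$U=\frac1m\sum_{j=1}^mX_j,\qquad F(t)=\mathbb E[U_+^{\,t}]\quad(t>0).$$

For the analysis, take $p$ as the unit of length:
$$\rho=d/p,\qquad\Theta=p\Lambda,\qquad\Psi(t)=\mathbb E e^{-t\Theta}=\Phi(pt).$$
Then $q(a,b)=\Psi(\rho(a,b))$. The rescaled edge lengths lie between the known constants $f_1=f/(5g)$ and $g_1=g/(2f)$. By (3), there is a constant $K>0$ with
$$-\Psi'(t)\ge2f\kappa^{1+5t}\ge e^{-K(1+t)}\qquad(t\ge0). \tag{5}$$
Put $\varepsilon=f_1/15$, and let $D$ be the least multiple of $\varepsilon$ with $D\ge9g_1\log_2n$.

**Lemma 2.** *There is a constant $A\ge1$ such that, for $2\varepsilon\le t\le D$,*
$$\Psi(t+2\varepsilon)+3n^{-A}\le F(t)\le\Psi(t-2\varepsilon)-3n^{-A}.$$

*Proof.* For all $t>0$ and all real $x$,
$$1+tx-x^2\le(1+x)_+^{\,t}\le e^{tx}. \tag{6}$$
The upper bound follows from $(1+x)_+\le e^x$. The lower bound is trivial for $x\le-1$. For $x>-1$ and $t\ge1$ it follows from Bernoulli's inequality. For $x>-1$ and $t<1$, multiply the convexity bound $(1+x)^{t-1}\ge1+(t-1)x$ by $1+x$.

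Put $w(t)=\varepsilon e^{-K(t+2)}$. Choose a constant $L$ so large that $e^{-Lt/2}\le w(t)/2$ for all $t\ge2\varepsilon$. Write $\mathbb E_\theta$ for expectation when $\Theta$ is fixed at $\theta$.

*Rates $\theta\le L$.* The rescaled lengths $\ell_j$ of our pairs lie in $[1,1+\beta/p]\subseteq[1,2]$. Let
$$y=\mathbb E_\theta U=\frac1m\sum_je^{-\theta\ell_j}\ge e^{-2L}.$$
For large $n$ we have $D\beta/p\le\varepsilon/2$, so
$$e^{-\theta(t+\varepsilon/2)}\le y^t\le e^{-\theta t}. \tag{7}$$
The $X_j$ are independent, with variances at most $1-e^{-2\theta\ell_j}\le4\theta$. Therefore $V=U/y-1$ has mean zero and variance
$$v\le4e^{4L}\theta/m=O(\theta n^{-1/2}).$$
The factor $\theta$ in this bound will turn the approximation error into a small shift of $t$.

Write $tV=\sum_jZ_j$, where $Z_j=t(X_j-\mathbb E_\theta X_j)/(my)$. The $Z_j$ are independent and centered, and $|Z_j|\le2De^{2L}/m\le1$ for large $n$. Since $e^z\le1+z+z^2$ for $|z|\le1$,
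$$\mathbb E_\theta e^{tV}\le\prod_j(1+\mathbb E_\theta Z_j^2)\le e^{t^2v}.$$
Applying (6) to $U_+^{\,t}=y^t(1+V)_+^{\,t}$ gives
$$y^t(1-v)\le\mathbb E_\theta U_+^{\,t}\le y^te^{t^2v}.$$
For large $n$, uniformly in $\theta\le L$ and $t\le D$, we have $t^2v\le\varepsilon\theta$ and $1-v\ge e^{-2v}\ge e^{-\varepsilon\theta/2}$. With (7), this yields
$$e^{-\theta(t+\varepsilon)}\le\mathbb E_\theta U_+^{\,t}\le e^{-\theta(t-\varepsilon)}. \tag{8}$$

*Rates $\theta>L$.* Each of the independent variables $X_j$ takes two values, and by (2) the probability of the larger value decreases with $\theta$. So $\mathbb E_\theta U_+^{\,t}$ is nonincreasing in $\theta$. By (8) at $\theta=L$, all three expressions in (8) lie between $0$ and
$$e^{-L(t-\varepsilon)}\le e^{-Lt/2}\le w(t)/2.$$

Thus both inequalities in (8) hold for every $\theta\ge0$, up to an additive error $w(t)/2$. Averaging over $\Theta$ gives
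$$\Psi(t+\varepsilon)-w(t)/2\le F(t)\le\Psi(t-\varepsilon)+w(t)/2.$$
By (5), $\Psi$ drops by at least $w(t)$ across each of $[t-2\varepsilon,t-\varepsilon]$ and $[t+\varepsilon,t+2\varepsilon]$. Hence
$$\Psi(t+2\varepsilon)+w(t)/2\le F(t)\le\Psi(t-2\varepsilon)-w(t)/2.$$
Finally, $D=O(\log n)$, so $w(t)/2\ge w(D)/2\ge3n^{-A}$ for a constant $A\ge1$. ∎

### Reading off the distances

Let $G=\{2\varepsilon,3\varepsilon,\dots,D\}$. Suppose $\hat q$ is within $n^{-A}$ of $q$ on all pairs, and $\hat F$ is within $n^{-A}$ of $F$ on $G$. Define
$$\hat\rho(a,b)=\min\{t\in G:\hat F(t)\le\hat q(a,b)\}, \tag{9}$$
with value $D$ if the set is empty.

By Lemma 2, the inequality in (9) holds whenever $t\ge\rho(a,b)+2\varepsilon$, and fails whenever $t\le\rho(a,b)-2\varepsilon$. The grid has spacing $\varepsilon$, so for all distinct leaves,
$$\big|\hat\rho(a,b)-\min\{\rho(a,b),D\}\big|\le3\varepsilon=f_1/5. \tag{10}$$

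## 5. Building the tree

**Lemma 3.** *The topology of $T$ can be computed in polynomial time from any $\hat\rho$ satisfying (10).*

*Proof.* Put $\tau=f_1/5$, $h=\log_2n\ge4$ and $R=4g_1h$, so that $D\ge2(R+\tau)$. If a rooted tree has at most $n$ leaves and every non-leaf has two children, then some leaf has depth at most $h$.

We maintain disjoint rooted subtrees of $T$, of known topology, that cover the leaves. Initially they are the single leaves. Pruning each subtree to its root leaves a tree $T^*$ with internal degrees 3, whose leaves are these roots. Represent each subtree by a leaf of least depth, which is at most $h$.

While $T^*$ has at least four leaves, we find a *cherry* of $T^*$, meaning two leaves with a common neighbour. We merge the two corresponding subtrees under that neighbour. When three subtrees remain, we join their roots to one vertex.

It remains to recognize cherries. We claim that representatives $a,b$ correspond to a cherry exactly when both of the following hold:

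1. $\hat\rho(a,b)\le R$.
2. As $c$ ranges over the other representatives with $\hat\rho(a,c)\le R$, the numbers $\hat\rho(a,c)-\hat\rho(b,c)$ differ from one another by at most $f_1$.

Under condition 1, each such $c$ satisfies $\rho(a,b),\rho(a,c)\le R+\tau$, and hence $\rho(b,c)\le D$. So each number in condition 2 is within $2\tau$ of
$$\rho(a,c)-\rho(b,c)=2\rho(a,z_c)-\rho(a,b),$$
where $z_c$ is the vertex at which $c$ attaches to the path from $a$ to $b$.

For a cherry, $\hat\rho(a,b)\le(2h+2)g_1+\tau\le R$. All the vertices $z_c$ coincide, so the numbers differ by at most $4\tau<f_1$. Both conditions hold.

For a non-cherry satisfying condition 1, let $u,u'$ be the first two internal vertices of $T^*$ on the path from $a$ to $b$. The side branch at each of them contains a leaf of $T^*$ within $h+1$ edges, and hence a representative within $2h+1$ edges. These two representatives $c,c'$ are within $3h+3$ edges of $a$. Since $(3h+3)g_1+\tau\le R$, both occur in condition 2. Their numbers differ by at least $2\rho(u,u')-4\tau>f_1$, so condition 2 fails. ∎

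### Proof of the theorem

**(a)** Run Lemma 1 with $\hat q=q$, apply (9) with $\hat F=F$, and run Lemma 3. This procedure depends only on the leaf distribution and the fixed constants. It returns the topology of $T$. Equal leaf distributions therefore imply equal topologies.

**(b)** Take $\gamma=2A+1$, and split the sites into two groups of size at least $k/3$. Let $\hat q(a,b)$ be the average of $X_{ab}$ over the first group, and run Lemma 1. For $t\in G$, let $\hat F(t)$ be the average of $U_+^{\,t}$ over the second group, which is independent of the chosen pairs.

Hoeffding's inequality [12] states that an average of $N$ independent $[-1,1]$-valued variables differs from its mean by more than $x$ with probability at most $2e^{-Nx^2/2}$. We use at most $n^2$ averages. Condition on the first group when treating $\hat F$. The probability that any average has error greater than $n^{-A}/2$ is then at most
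$$2n^2\exp(-kn^{-2A}/24)\le2n^2(\delta/2)^{n/24}\le n^2\,2^{1-n/24}\,\delta\le\delta.$$
This leaves a margin of $n^{-A}/2$ for rounding, so the powers $U_+^{\,t}$ need only be computed to $O(\log n)$ bits.

Outside the failure event, (10) holds and Lemma 3 returns the topology. The algorithm stops if any step cannot be completed, so it always runs in polynomial time. ∎

## 6. The tree must be large

This example is not needed for the proof. It is in the spirit of [2], and shows that a lower bound on $n$ is necessary in both parts of the theorem, even under the assumption of [1].

Take $r=2$ and two different four-leaf topologies. Give both the pendant lengths $1,2,4,8$ and a small internal length $x$. With the states written as $\pm1$, a leaf distribution is determined by its six pair moments and its fourfold moment. For the first tree these are $\Phi(s_1),\dots,\Phi(s_7)$, where the $s_i$ are the six pair distances and the total pendant length. Define $s_i'$ likewise for the second tree. As $x\to0$, both lists tend to the same seven distinct positive numbers.

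Let $\Lambda$ be uniform on $[1/2,3/2]$. On this interval, the Gram matrix of the nine functions $1,\lambda,e^{-s_1'\lambda},\dots,e^{-s_7'\lambda}$ tends to an invertible matrix. So there is a linear combination $\varphi$ of them, with coefficients tending to zero, such that
$$\int\varphi=\int\lambda\varphi=0,\qquad\int e^{-s_i'\lambda}\varphi=\Phi(s_i)-\Phi(s_i')\quad(1\le i\le7).$$
For small $x$, the function $1+\varphi$ is a probability density of mean one. With this rate density, the second tree has the same leaf distribution as the first. Both models satisfy the assumption of [1] with $f=x$, $g=8$ and $M=96$.
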